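\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathfrak M}
\newcommand{\Cl}{\mathcal C}

\title[Schr\"odinger groups under polynomial decay]{Sharp endpoint $L^p$ estimates for Schr\"odinger groups under polynomial decay of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator on a space of homogeneous type of dimension $n$. Assume that $e^{-tL}$ satisfies $L^2$--$L^{p_0'}$ off-diagonal estimates with polynomial decay of order $\kappa>0$, where $1\le p_0<2$. For $p_0=1$ this includes heat kernels that decay like $d(x,y)^{-n-\kappa}$. We prove that, for $\kappa\ne1$,
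\[
\|(I+L)^{-s}e^{itL}f\|_p\le C(1+|t|)^s\|f\|_p,\qquad s=\frac{n}{\min(1,\kappa)}\Big|\frac12-\frac1p\Big|,
\]
for all $p\in[p_0,p_0']\cap(1,\infty)$. For $\kappa=1$ a logarithm appears. Examples show that these estimates, including the logarithm, are optimal. Thus Miyachi's estimate holds in this generality exactly when $\kappa>1$. It was known for $\kappa>\lfloor n/2\rfloor+1$ and $p_0<p<p_0'$. The strong type bound at $p=p_0>1$ is new even under generalized Gaussian estimates. We also obtain weak type $(1,1)$ bounds and endpoint estimates for Riesz means.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1. Background.}
Put $\sigma_p=n|1/2-1/p|$. For $L=-\Delta$ on $\R^n$ and $1<p<\infty$, Miyachi \cite{Mi1,Mi2} proved that
\begin{equation}\label{miy}
\|(I+L)^{-\sigma_p}e^{itL}f\|_p\le C(1+|t|)^{\sigma_p}\|f\|_p,\qquad t\in\R,
\end{equation}
and that neither exponent can be lowered. Chen, Duong, Li and Yan \cite{CDLY} extended \eqref{miy} to spaces of homogeneous type. Their theorem assumes generalized Gaussian $(p_0,p_0')$-estimates for $e^{-tL}$ and covers $p_0<p<p_0'$.

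Later work went in two directions. At the endpoint $p=p_0$, Hardy space and weak type bounds were obtained for $p_0=1$ in \cite{CDLY2,CDLSY}, and Fan \cite{Fan} proved weak type $(p_0,p_0)$ in general. In the other direction, Chen, Duong, Fan, Li and Yan \cite{CDFLY} replaced Gaussian decay by decay of the form $d(x,y)^{-n-\kappa}$. They proved \eqref{miy} for $p_0<p<p_0'$ provided that
\[
\kappa>\lfloor n/2\rfloor+1 .
\]
The same restriction occurs in the frequency localized estimates of \cite{DN,COSY}. It excludes the fractional Schr\"odinger operators of order $\alpha<2$, for which $\kappa=\alpha$, unless $n=1$ and $\alpha>1$. For slower decay there are spectral multiplier theorems of Hebisch \cite{He} and Merz \cite{Me}, but they do not give \eqref{miy}.

In this paper we determine how much decay \eqref{miy} requires, and we find the optimal substitute when the decay is slower. We also show that the endpoints $p_0$ and $p_0'$ belong to the strong type range whenever $p_0>1$.

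\medskip
\noindent{\bf 1.2. Assumptions and main results.}
Let $(X,d)$ be a metric space with a Borel measure $\mu$. We write $V(x,r)=\mu(B(x,r))$ and assume that $0<V(x,r)<\infty$ and
\begin{equation}\label{doub}
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad x\in X,\ r>0,\ \lambda\ge1 .
\end{equation}
The measure of $X$ may be finite or infinite. Let $L$ be a non-negative self-adjoint operator on $L^2(X)$, and let $m>0$, $\kappa>0$ and $1\le p_0<2$. Our only hypothesis on $L$ is that, for every ball $B$ of radius $r$ and every $f\in L^2(X)$,
\begin{equation}\label{OD}\tag{OD}
\Big(\fint_B|e^{-r^mL}f|^{p_0'}d\mu\Big)^{1/p_0'}\le C\sum_{j\ge0}2^{-j\kappa}\Big(\fint_{2^jB}|f|^2d\mu\Big)^{1/2}.
\end{equation}
For $p_0=1$ the left side is the essential supremum over $B$. In that case \eqref{OD} follows from the heat kernel bound
\begin{equation}\label{kernel}
|p_{r^m}(x,y)|\le\frac{C}{V(x,r+d(x,y))}\Big(\frac r{r+d(x,y)}\Big)^{\kappa}.
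\end{equation}

The hypothesis of \cite{CDFLY}, written in dual form, is
\begin{equation}\label{PEV}
\|\chi_{B(x,r)}e^{-r^mL}\chi_{B(y,r)}\|_{2\to p_0'}\le CV(x,r)^{\frac1{p_0'}-\frac12}\Big(1+\frac{d(x,y)}r\Big)^{-n-\kappa}.
\end{equation}
It implies \eqref{OD}: cover $2^jB\setminus2^{j-1}B$ by $O(2^{jn})$ balls of radius $r$, and use the Cauchy--Schwarz inequality and \eqref{doub}. The hypothesis of \cite{CDLY,Fan} is that $m\ge2$ and
\begin{equation}\label{GGE}\tag{GGE}
\|\chi_{B(x,r)}e^{-r^mL}\chi_{B(y,r)}\|_{p_0\to p_0'}\le CV(x,r)^{\frac1{p_0'}-\frac1{p_0}}\exp\Big(-c\Big(\frac{d(x,y)}r\Big)^{\frac m{m-1}}\Big).
\end{equation}
By H\"older's inequality it implies \eqref{PEV}, and hence \eqref{OD}, for every $\kappa$.

Put $\gamma=\min(1,\kappa)$, and for $\lambda\ge0$ define
\[
\rho(\lambda)=\begin{cases}1+\lambda,&\kappa>1,\\ (1+\lambda)\log(e+\lambda),&\kappa=1,\\ (1+\lambda)^{1/\kappa},&\kappa<1.\end{cases}
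\]

\begin{thm}\label{main}
Assume \eqref{OD}. For every $p\in[p_0,p_0']\cap(1,\infty)$ there is a constant $C$, independent of $t$, such that
\begin{equation}\label{maineq}
\|\rho(L)^{-\sigma_p}e^{itL}f\|_p\le C\rho(|t|)^{\sigma_p}\|f\|_p,\qquad t\in\R .
\end{equation}
If $\kappa\ne1$, then for every $s\ge\sigma_p/\gamma$,
\begin{equation}\label{maineq2}
\|(I+L)^{-s}e^{itL}f\|_p\le C(1+|t|)^{\sigma_p/\gamma}\|f\|_p,\qquad t\in\R .
\end{equation}
If $p_0>1$, these estimates hold for all $p$ in an open interval containing $[p_0,p_0']$.
\end{thm}

\begin{cor}\label{cor}
\begin{itemize}
\item[(a)] If \eqref{GGE} holds with $1<p_0<2$, then \eqref{miy} holds for $p_0\le p\le p_0'$.
\item[(b)] Let $L=(-\Delta)^{\alpha/2}+\mathcal V$ on $\R^n$, where $1<\alpha<2$ and $0\le\mathcal V\in L^1_{\rm loc}$. Then \eqref{miy} holds for all $n\ge1$ and $1<p<\infty$.
\end{itemize}
\end{cor}

For (b), recall that the heat kernel is dominated by that of $(-\Delta)^{\alpha/2}$, so \eqref{kernel} holds with $\kappa=m=\alpha$. At $p=1$ we have the following result.

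\begin{thm}\label{weak}
Assume \eqref{OD} with $p_0=1$ and $m\ne\gamma$. Then
\[
\|\rho(L)^{-n/2}e^{itL}f\|_{L^{1,\infty}}\le C\rho(|t|)^{n/2}\|f\|_1,\qquad t\in\R .
\]
\end{thm}

The next theorem shows that $\rho$ is the right function, both for the loss of regularity and for the growth in time.

\begin{thm}\label{sharp}
Let $n\in\mathbb N$ and $0<\kappa\le m$. There is a non-negative self-adjoint operator $L$ on $L^2(\R^n)$ whose heat kernel satisfies
\begin{equation}\label{poisson}
|p_t(x,y)|\le Ct^{-n/m}\big(1+t^{-1/m}|x-y|\big)^{-n-\kappa},\qquad t>0,
\end{equation}
and which has the following property. If $F$ is a bounded positive smooth function on $[0,\infty)$ with $|F^{(l)}(\lambda)|\le C_l(1+\lambda)^{-l}F(\lambda)$ for all $l$, and $1<p<\infty$, then
\begin{equation}\label{lower}
\|F(L)e^{itL}\|_{p\to p}\ge c\sup_{\lambda\ge1}F(\lambda)\rho(\lambda|t|)^{\sigma_p},\qquad t\in\R .
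\end{equation}
In particular, if $\kappa\le1$, then $(I+L)^{-\sigma_p}e^{itL}$ is unbounded on $L^p$ for every $p\ne2$ and every $t\ne0$.
\end{thm}

Finally, consider the Riesz means of Sj\"ostrand \cite{Sj},
\[
I_s(t)(L)=st^{-s}\int_0^t(t-\tau)^{s-1}e^{-i\tau L}\,d\tau,\qquad s,t>0 .
\]

\begin{thm}\label{riesz}
Assume \eqref{OD}, and let $p\in[p_0,p_0']\cap(1,\infty)$ and $s>0$. Suppose that $s\ge\sigma_p/\gamma$ if $\kappa\ne1$, and that $s>\sigma_p$ if $\kappa=1$. Then $\sup_{t>0}\|I_s(t)(L)\|_{p\to p}<\infty$.
\end{thm}

\medskip
\noindent{\bf 1.3. Comments on the results and the proofs.}
The commutator method for $L^p$ estimates of $e^{itL}$ goes back to Jensen and Nakamura \cite{JN}. In \cite{DN,COSY,CDFLY} one commutes $\lfloor n/2\rfloor+1$ times with the distance function, and each commutator costs one order of decay. We commute only once, with a Lipschitz weight adapted to the distance that the solution can travel, and apply Gronwall's inequality. A single commutator at a coarse scale is also used in norm-controlled inversion of matrices \cite{SS,FS}, on which \cite{Me} relies. The threshold $\kappa=1$ is that of the linear light cone for free particles with long-range hopping, found by Tran et al.\ \cite{Tr}. Their fast transfer of a state through successive dyadic scales suggested the example in Section~4. Our example has to be independent of time, and it is built from a weighted Poincar\'e inequality.

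To sum the dyadic pieces without loss we use the mechanism of \cite{RS,PRS}, which also underlies \cite{CDLY}. We implement it by a bilinear estimate, so that no sharp maximal function or Hardy space is needed. The endpoints $p_0$ and $p_0'$ are reached by showing that the exponent in \eqref{OD} improves itself. This rests on Gehring's argument \cite{Ge}; see \cite{ABES} for versions with tails and \cite{BF} for its use with gradients of semigroups. We apply it to the vector of all powers of $L$ acting on a spectrally localized function. The proof of Theorem~\ref{weak} follows the scheme of Fefferman \cite{Fe}, as do \cite{CDLSY,Fan}.

We do not decide whether Theorem~\ref{weak} remains true for $m=\gamma$. Also, Theorem~\ref{sharp} shows optimality within the class \eqref{poisson}. It makes no claim about the smaller class of fractional Schr\"odinger operators.

Section~2 contains the weighted estimates and the self-improvement. Theorems~\ref{main} and~\ref{weak} are proved in Section~3, Theorem~\ref{sharp} in Section~4, and Theorem~\ref{riesz} in Section~5.

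\medskip
\noindent{\bf Notation.}
Constants in $\lesssim$ and $\approx$ may depend on the exponents and on the constants in \eqref{doub} and \eqref{OD}. Estimates are proved for $f\in L^2\cap L^p$. We write $\M_qf=(\M|f|^q)^{1/q}$, where $\M$ is the uncentered Hardy--Littlewood maximal operator. For $N\ge1$ let
\[
\omega(N)=N^{-1}\ \ (\kappa>1),\qquad \omega(N)=N^{-1}\log(2N)\ \ (\kappa=1),\qquad \omega(N)=N^{-\kappa}\ \ (\kappa<1).
\]
Then $\omega(\rho(\lambda))\approx(1+\lambda)^{-1}$, $\omega(N')\lesssim\omega(N)$ for $N'\ge N$, and $\rho(\lambda\lambda')\lesssim\rho(\lambda)\rho(\lambda')$. By \emph{rescaling} we mean replacing $(d,L)$ by $(d/r,r^mL)$. This preserves \eqref{doub} and \eqref{OD} with their constants.

\section{Off-diagonal estimates and spectral multipliers}

Throughout this section and the next we assume \eqref{OD}.

\medskip
\noindent{\bf 2.1. Weighted off-diagonal estimates.}
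Define
\[
\A_rf(x)=\Big(\fint_{B(x,r)}|f|^2d\mu\Big)^{1/2},\qquad W_rf(x)=\Big(\sum_{j\ge0}2^{-j\kappa}\A_{2^jr}f(x)^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, the right side of \eqref{OD} for $B=B(x,r)$ is $\lesssim W_rf(x)$. Summing a geometric series gives
\begin{equation}\label{Wint}
W_rf(x)^2\approx\int_X\Big(\frac r{r+d(x,y)}\Big)^\kappa\frac{|f(y)|^2}{V(x,r+d(x,y))}\,d\mu(y).
\end{equation}
Since $V(x,r)\approx V(y,r)$ when $d(x,y)<r$, Fubini's theorem gives, for $H\ge0$,
\begin{equation}\label{fub}
\int_X\fint_{B(x,r)}H(x,y)\,d\mu(y)\,d\mu(x)\approx\int_X\fint_{B(y,r)}H(x,y)\,d\mu(x)\,d\mu(y).
\end{equation}

\begin{lem}\label{W}
Let $0<r\le R$.
\begin{itemize}
\item[(a)] $W_rf(x)\approx W_rf(y)$ if $d(x,y)\le2r$, and $W_rf\lesssim\M_2f$.
\item[(b)] $W_rf\lesssim(R/r)^{n/2}W_Rf$ and $W_Rf\lesssim(R/r)^{\kappa/2}W_rf$.
\item[(c)] $\|W_rf\|_q\lesssim\|f\|_q$ for $2\le q\le\infty$.
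\item[(d)] $\A_R(W_rf)\lesssim W_Rf$.
\item[(e)] $\|W_rf\|_q\lesssim(R/r)^{\sigma_q}\|W_Rf\|_q$ for $2\le q<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from the definition, \eqref{Wint} and \eqref{doub}. Part (c) follows from Jensen's inequality and \eqref{fub}. For (d), the average of $(\A_{2^jr}f)^2$ over $B(x,R)$ is $\lesssim\A_{2R}f(x)^2$ if $2^jr\le R$, and it is $\lesssim\A_{2^{j+1}r}f(x)^2$ otherwise. Multiply by $2^{-j\kappa}$ and sum.

For (e), parts (a) and (b) give $W_rf\lesssim(R/r)^{n/2}W_Rf(x)$ on $B(x,R)$. Together with (d), this yields
\[
\fint_{B(x,R)}(W_rf)^qd\mu\lesssim(R/r)^{n(q-2)/2}W_Rf(x)^q.
\]
Integrate in $x$ and use \eqref{fub}.
\end{proof}

We need a Lipschitz version of the weight in \eqref{Wint}. Let $\eta(u)=\min(1,(2-u)_+)$. For $x\in X$ and $R>0$ put
\[
v_{x,R}(y)=\sum_{j\ge0}2^{-j\kappa/2}V(x,2^jR)^{-1/2}\,\eta\Big(\frac{d(x,y)}{2^jR}\Big).
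\]
Write $v=v_{x,R}$ and $\delta(y)=R+d(x,y)$. Only terms with $2^jR\gtrsim\delta(y)$ contribute, and their coefficients decay geometrically. Hence $v$ is bounded, and
\begin{equation}\label{v1}
v(y)^2\approx\frac{(R/\delta(y))^\kappa}{V(x,\delta(y))},\qquad \|vf\|_2\approx W_Rf(x),\qquad \|v\|_2\lesssim1 .
\end{equation}
Estimating the increment of each term, we also get
\begin{equation}\label{v2}
|v(y)-v(z)|\lesssim\frac{d(y,z)}R\,v(y)\qquad\text{if }d(y,z)\le R .
\end{equation}
Moreover,
\begin{equation}\label{v3}
\fint_{B(y,\ell)}v^2\,d\mu\lesssim(1+\ell/R)^\kappa v(y)^2,\qquad y\in X,\ \ell>0.
\end{equation}
Indeed, if $\ell\le\delta(y)/2$, then $v\approx v(y)$ on $B(y,\ell)$. If $\ell>\delta(y)/2$, then $B(x,\delta(y))\subset B(y,4\ell)$. By \eqref{v1} the average is then $\lesssim V(x,\delta(y))^{-1}\lesssim(\ell/R)^\kappa v(y)^2$.

\begin{lem}\label{comm}
Let $A=e^{-r^mL}$, $N\ge1$ and $v=v_{x,Nr}$. Then
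\[
\|[v,A]f\|_2\lesssim\omega(N)\|vf\|_2,\qquad f\in L^2(X).
\]
\end{lem}

\begin{proof}
For each $z\in X$ we have
\[
[v,A]f=(v-v(z))Af-A\big((v-v(z))f\big).
\]
By \eqref{v2}, $|v-v(z)|\lesssim v(z)/N$ on $B(z,r)$. Put $E(y,z)=|v(y)-v(z)|+v(z)/N$. Since $p_0'>2$, \eqref{OD} gives
\[
\A_r([v,A]f)(z)\lesssim\sum_{j\ge0}2^{-j\kappa}\Big(\fint_{B(z,2^jr)}E(y,z)^2|f(y)|^2d\mu(y)\Big)^{1/2}.
\]
By \eqref{v2} and \eqref{v3},
\[
\fint_{B(y,2^jr)}E(y,z)^2d\mu(z)\lesssim v(y)^2\times\begin{cases}(2^j/N)^2,&2^j\le N,\\ (2^j/N)^\kappa,&2^j>N.\end{cases}
\]
Take the $L^2$ norm in $z$, and use Minkowski's inequality and \eqref{fub}. This gives
\[
\|[v,A]f\|_2\lesssim\Big(\frac1N\sum_{2^j\le N}2^{j(1-\kappa)}+N^{-\kappa/2}\sum_{2^j>N}2^{-j\kappa/2}\Big)\|vf\|_2\lesssim\omega(N)\|vf\|_2.\qedhere
\]
\end{proof}

\medskip
\noindent{\bf 2.2. Spectral multipliers.}
Fix an integer $M$ for which $(1+|\tau|)^{1-M}\rho(|\tau|)^{(n+\kappa)/2}$ is integrable on $\R$. Let $\Cl$ be the space of functions in $C^M([0,\infty))$ that vanish on $[4,\infty)$, with the $C^M$ norm.

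\begin{prop}\label{cone}
Let $r>0$ and $f\in L^2(X)$.
\begin{itemize}
\item[(a)] If $\phi\in\Cl$ and $R\ge r$, then $W_R(\phi(r^mL)f)\lesssim\|\phi\|_{\Cl}W_Rf$.
\item[(b)] If $f=\chi_{[0,2]}(r^mL)f$, $t\in\R$ and $R\ge r\rho(|t|r^{-m})$, then $W_R(e^{itL}f)\lesssim W_Rf$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $x$ and write $v_N=v_{x,Nr}$. Suppose that $H$ is a bounded self-adjoint operator such that
\begin{equation}\label{H}
\|[v_N,H]f\|_2\lesssim\omega(N)\|v_Nf\|_2\qquad\text{for all }N\ge1,\ f\in L^2(X).
\end{equation}
Duhamel's formula reads
\begin{equation}\label{duh}
[v_N,e^{i\tau H}]f=i\int_0^\tau e^{i(\tau-u)H}[v_N,H]e^{iuH}f\,du .
\end{equation}
By Gronwall's inequality, $\|v_Ne^{i\tau H}f\|_2\le e^{C|\tau|\omega(N)}\|v_Nf\|_2$. Hence
\begin{equation}\label{gron}
W_{Nr}(e^{i\tau H}f)(x)\lesssim W_{Nr}f(x)\qquad\text{if }N\ge\rho(|\tau|).
\end{equation}
For arbitrary $N\ge1$, apply \eqref{gron} with $N\rho(|\tau|)$ in place of $N$, and use both inequalities in Lemma~\ref{W}(b). Inserting the result in \eqref{duh}, we obtain
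\begin{equation}\label{poly}
\begin{aligned}
\|v_Ne^{i\tau H}f\|_2&\lesssim\rho(|\tau|)^{(n+\kappa)/2}\|v_Nf\|_2,\\
\|[v_N,e^{i\tau H}]f\|_2&\lesssim|\tau|\,\rho(|\tau|)^{(n+\kappa)/2}\omega(N)\|v_Nf\|_2 .
\end{aligned}
\end{equation}

By Lemma~\ref{comm} this applies to $H=A=e^{-r^mL}$. For $\phi\in\Cl$, extend $G(a)=\phi(-\log a)$ from $(0,1]$ to a $C^M$ function supported in $[e^{-4},2]$, with norm $\lesssim\|\phi\|_\Cl$. Then
\[
\phi(r^mL)=\frac1{2\pi}\int_\R\widehat G(\tau)e^{i\tau A}d\tau,\qquad|\widehat G(\tau)|\lesssim\|\phi\|_\Cl(1+|\tau|)^{-M}.
\]
The first line of \eqref{poly} now gives (a). The second line shows that \eqref{H} holds for $H=\phi(r^mL)$ when $\phi$ is real.

Fix a real $\phi\in\Cl$ with $\phi(\lambda)=\lambda$ on $[0,2]$. For $f$ as in (b) we have $e^{itL}f=e^{i\tau H}f$, where $H=\phi(r^mL)$ and $\tau=tr^{-m}$. So (b) follows from \eqref{gron}.
\end{proof}

\medskip
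\noindent{\bf 2.3. Self-improvement of the exponent.}

\begin{prop}\label{gehring}
There is an exponent $q_1$, with $q_1=\infty$ if $p_0=1$ and $q_1>p_0'$ if $p_0>1$, such that
\begin{equation}\label{improved}
\Big(\fint_{B(x,r)}|\phi(r^mL)f|^{q_1}d\mu\Big)^{1/q_1}\lesssim\|\phi\|_\Cl W_rf(x)
\end{equation}
for all $x\in X$, $r>0$, $\phi\in\Cl$ and $f\in L^2(X)$. Consequently,
\begin{equation}\label{multLp}
\|\phi(r^mL)\|_{p\to p}\lesssim\|\phi\|_\Cl,\qquad q_1'\le p\le q_1 .
\end{equation}
\end{prop}

\begin{proof}
Estimate \eqref{multLp} follows from \eqref{improved}, \eqref{fub}, Lemma~\ref{W}(c) and duality. If $p_0=1$, then \eqref{improved} follows from \eqref{OD} and Proposition~\ref{cone}(a), applied to $e^\lambda\phi(\lambda)$.

Suppose now that $q:=p_0'<\infty$. By rescaling it suffices to prove \eqref{improved} for balls of radius $1$. Below, $r$ denotes a radius in $(0,1]$.

\smallskip
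\emph{Step 1: a reverse H\"older inequality.} Let
\[
u_i=8^{-i}L^i\phi(L)f,\qquad U=\Big(\sum_{i\ge0}|u_i|^2\Big)^{1/2}.
\]
Since $\|\lambda^i\phi\|_\Cl\lesssim(1+i)^M4^i\|\phi\|_\Cl$, Proposition~\ref{cone}(a) gives
\begin{equation}\label{U}
W_1U=\Big(\sum_{i\ge0}(W_1u_i)^2\Big)^{1/2}\lesssim\|\phi\|_\Cl W_1f .
\end{equation}
As $\phi$ has compact support, we have in $L^2$
\[
u_i=e^{-r^mL}\sum_{l\ge0}\frac{(8r^m)^l}{l!}u_{i+l}.
\]
By \eqref{OD}, the $L^q$ average of $u_i$ over $B(y,r)$ is $\lesssim\sum_l(8^l/l!)W_ru_{i+l}(y)$. Take the $\ell^2$ norm in $i$. Since $q\ge2$, Minkowski's inequality gives
\begin{equation}\label{RH}
\Big(\fint_{B(y,r)}U^qd\mu\Big)^{1/q}\lesssim W_rU(y),\qquad y\in X,\ 0<r\le1 .
\end{equation}

\smallskip
\emph{Step 2: localization.} Fix $x$, and put $D(y)=1+d(x,y)$. Lemma~\ref{W}(a),(b) give $W_1U(y)\lesssim D(y)^{(n+\kappa)/2}W_1U(x)$. Define
\[
g=D^{-(3n+\kappa)/2}U,\qquad h=C_1D^{-n}W_1U(x),
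\]
where $C_1$ is a large constant. The function $D$ is comparable to a constant on each ball of radius $1$. Split the sum defining $W_rU(y)$ at $2^jr=1$; the terms with $2^jr>1$ contribute $\lesssim W_1U(y)$. If $C_1$ is large enough, \eqref{RH} therefore yields
\begin{align}
\Big(\fint_{B(y,r)}g^qd\mu\Big)^{1/q}&\lesssim\M_2g(y)+h(y),&&0<r\le1,\label{g1}\\
\Big(\fint_{B(y,r)}g^qd\mu\Big)^{1/q}&\le h(y),&&1/8\le r\le1.\label{g2}
\end{align}
By \eqref{doub}, $\int h^ad\mu\lesssim V(x,1)W_1U(x)^a$ for each $a\ge2$. In particular $g\in L^q$, by \eqref{g2} and \eqref{fub}.

\smallskip
\emph{Step 3: Gehring's argument.} Let $\lambda>0$ and $E=\{h\le\lambda<g\}$. For almost every $y\in E$ there is a largest $r_y\in\{1,\frac12,\frac14,\dots\}$ such that the average of $g^q$ over $B(y,r_y)$ exceeds $\lambda^q$. By \eqref{g2} we have $r_y\le1/16$. So the average over $B(y,8r_y)$ is at most $\lambda^q$.

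By the Vitali lemma there are disjoint balls $B_i$ of this family such that the balls $8B_i$ cover almost all of $E$. If $z\in B_i$, apply \eqref{g1} to the ball centered at $z$ with twice the radius of $B_i$. This gives $\M_2g(z)+h(z)\gtrsim\lambda$. The weak type $(1,1)$ of $\M$ now yields, for some $0<c<1$,
\[
\int_Eg^qd\mu\lesssim\lambda^q\sum_i\mu(B_i)\lesssim\lambda^{q-2}\int_{\{g>c\lambda\}}g^2d\mu+\lambda^q\mu\{h>c\lambda\}.
\]
Let $0<\varepsilon\le1$ and $g_\Lambda=\min(g,\Lambda)$. Multiply by $\varepsilon\lambda^{\varepsilon-1}$ and integrate over $0<\lambda<\Lambda$. Since $q>2$, we get
\[
\int g^q(g_\Lambda^\varepsilon-h^\varepsilon)_+\,d\mu\le C_2\varepsilon\int g^qg_\Lambda^\varepsilon\,d\mu+C_2\int h^{q+\varepsilon}d\mu,
\]
with $C_2$ independent of $\varepsilon$ and $\Lambda$. Fix $\varepsilon$ with $C_2\varepsilon\le1/4$. If $\Lambda\ge2^{1/\varepsilon}\|h\|_\infty$, then
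\[
g^qh^\varepsilon\le\tfrac12g^qg_\Lambda^\varepsilon+2^{q/\varepsilon}h^{q+\varepsilon},
\]
as one sees by distinguishing $g\ge2^{1/\varepsilon}h$ from $g<2^{1/\varepsilon}h$. The finite integral $\int g^qg_\Lambda^\varepsilon\,d\mu$ can thus be absorbed on the left. Letting $\Lambda\to\infty$, we obtain
\[
\int g^{q+\varepsilon}d\mu\lesssim V(x,1)W_1U(x)^{q+\varepsilon}.
\]
On $B(x,1)$ we have $|\phi(L)f|\le U\lesssim g$. In view of \eqref{U}, this proves \eqref{improved} with $q_1=q+\varepsilon$.
\end{proof}

\section{Sharp endpoint $L^p$-Sobolev estimates for Schr\"odinger groups}

We prove a statement about general symbols. The exponent $q_1$ is that of Proposition~\ref{gehring}.

\begin{thm}\label{symbol}
Let $|\tau|\le1$, and let $F\in C^M([0,\infty))$ satisfy
\begin{equation}\label{sym}
|F^{(l)}(\lambda)|\le(1+\lambda)^{-l}\rho(\lambda)^{-\sigma_p},\qquad0\le l\le M .
\end{equation}
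\begin{itemize}
\item[(a)] If $q_1'<p<q_1$, then $\|e^{i\tau L}F(L)\|_{p\to p}\lesssim1$.
\item[(b)] If $p=p_0=1$ and $m\ne\gamma$, then $\|e^{i\tau L}F(L)\|_{L^1\to L^{1,\infty}}\lesssim1$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{weak}, assuming Theorem~\ref{symbol}]
Let $G(\lambda)=\rho(\lambda)^{-\sigma_p}$, or, for \eqref{maineq2}, let $G(\lambda)=(1+\lambda)^{-s}$. In both cases $|G^{(l)}(\lambda)|\lesssim(1+\lambda)^{-l}\rho(\lambda)^{-\sigma_p}$. This settles $|t|\le1$.

For $|t|>1$ put $F(\lambda)=\rho(|t|)^{-\sigma_p}G(\lambda/|t|)$. Since $\rho(\lambda)\lesssim\rho(|t|)\rho(\lambda/|t|)$, we have
\[
|F^{(l)}(\lambda)|\lesssim(|t|+\lambda)^{-l}\rho(\lambda)^{-\sigma_p},
\]
so a fixed multiple of $F$ satisfies \eqref{sym}. Apply Theorem~\ref{symbol} to the rescaled operator $|t|L$, with $\tau=t/|t|$. The interval $(q_1',q_1)$ equals $(1,\infty)$ if $p_0=1$, and it contains $[p_0,p_0']$ if $p_0>1$.
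\end{proof}

Both parts of Theorem~\ref{symbol} use the following decomposition. Choose smooth functions $\varphi_k$ with $\sum_{k\ge0}\varphi_k=1$ on $[0,\infty)$. Here $\varphi_0$ is supported in $[0,2]$, and $\varphi_k=\varphi(2^{-k}\cdot)$ for $k\ge1$, with $\varphi$ supported in $[1/2,2]$. Put
\[
r_k=2^{-k/m},\qquad N_k=\rho(2^k),\qquad R_k=N_kr_k,\qquad F_k=N_k^{\sigma_p}F\varphi_k .
\]
The functions $F_k(2^k\cdot)$ are supported in $[0,2]$ and form a bounded subset of $\Cl$. We have
\[
e^{i\tau L}F(L)=\sum_{k\ge0}S_k,\qquad S_k=N_k^{-\sigma_p}e^{i\tau L}F_k(L),
\]
with strong convergence in $L^2$. By Proposition~\ref{cone},
\begin{equation}\label{piece}
W_{R_k}(e^{i\tau L}F_k(L)f)\lesssim W_{R_k}(F_k(L)f)\lesssim W_{R_k}f .
\end{equation}
Also $S_k=\Phi(r_k^mL)S_k$, for a fixed $\Phi\in\Cl$ equal to $1$ on $[0,2]$. So \eqref{improved} gives
\begin{equation}\label{local}
\Big(\fint_{B(x,r_k)}|S_kf|^{q_1}d\mu\Big)^{1/q_1}\lesssim W_{r_k}(S_kf)(x).
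\end{equation}
The adjoints $S_k^*$ have the same form, with $-\tau$ and $\overline F$ in place of $\tau$ and $F$.

\begin{proof}[Proof of Theorem~\ref{symbol}(a)]
The case $p=2$ is trivial. By duality we may assume that $2<p<q_1$. Put
\[
a_k=W_{r_k}(S_kf),\qquad c_k=N_k^{\sigma_p}\|W_{R_k}(S_kf)\|_p .
\]
It suffices to prove the three inequalities
\begin{equation}\label{three}
\Big\|\sum_k|S_kf|\Big\|_p\lesssim\Big\|\sum_ka_k\Big\|_p\lesssim\Big(\sum_kc_k^p\Big)^{1/p}\lesssim\|f\|_p .
\end{equation}

\smallskip
\emph{The first inequality.} For $\psi\ge0$, we use \eqref{fub}, H\"older's inequality and \eqref{local} to get
\[
\int|S_kf|\psi\,d\mu\lesssim\int\Big(\fint_{B(x,r_k)}|S_kf|\psi\,d\mu\Big)d\mu(x)\lesssim\int a_k\,\M_{q_1'}\psi\,d\mu .
\]
Sum in $k$. Since $p'>q_1'$, the operator $\M_{q_1'}$ is bounded on $L^{p'}$, and the inequality follows by duality.

\smallskip
\emph{The third inequality.} Consider the sublinear map that sends $f$ to the function
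\[
(k,x)\mapsto W_{R_k}(F_k(L)f)(x)
\]
on $\{0,1,2,\dots\}\times X$. It is bounded on $L^2$, by Lemma~\ref{W}(c) and the spectral theorem. It is bounded on $L^\infty$, by the second inequality in \eqref{piece}. By the Marcinkiewicz theorem it is bounded on $L^p$. Now use the first inequality in \eqref{piece}.

\smallskip
\emph{The second inequality.} Lemma~\ref{W}(e) gives
\begin{equation}\label{scale}
\|W_R(S_kf)\|_p\lesssim(r_k/R)^{\sigma_p}c_k,\qquad r_k\le R\le R_k .
\end{equation}
In particular $\|a_k\|_p\lesssim c_k$. Let $j\le k$ and $R=\min(r_j,R_k)$. Since $N_k\ge2^k$,
\[
r_k/R=\max(2^{-(k-j)/m},N_k^{-1})\le2^{-(k-j)\min(1,1/m)}.
\]
By Lemma~\ref{W}(a), $a_j$ is comparable to a constant on each ball of radius $R$. We apply \eqref{fub}, Lemma~\ref{W}(d), H\"older's inequality and \eqref{scale}, in this order, to obtain
\begin{equation}\label{bil}
\int a_j^{p-2}a_k^2\,d\mu\lesssim\int a_j^{p-2}(\A_Ra_k)^2d\mu\lesssim\|a_j\|_p^{p-2}\|W_R(S_kf)\|_p^2\lesssim2^{-\varepsilon(k-j)}c_j^{p-2}c_k^2 .
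\end{equation}
Here $\varepsilon=2\sigma_p\min(1,1/m)>0$.

Fix an integer $\nu\ge p$. Then
\[
\Big(\sum_ka_k\Big)^p\le\Big(\sum_ka_k^{p/\nu}\Big)^\nu\le\nu!\sum_{k_1\le\dots\le k_\nu}\ \prod_{i=1}^\nu a_{k_i}^{p/\nu}.
\]
Write the product as
\[
\big(a_{k_1}^{p-2}a_{k_\nu}^2\big)^{1/\nu}\big(a_{k_1}^2a_{k_\nu}^{p-2}\big)^{1/\nu}\prod_{1<i<\nu}\big(a_{k_i}^p\big)^{1/\nu}.
\]
Apply H\"older's inequality with $\nu$ equal exponents. Use \eqref{bil} for the first factor and $\|a_k\|_p\lesssim c_k$ for the others. This gives
\[
\Big\|\sum_ka_k\Big\|_p^p\lesssim\sum_{k_1\le\dots\le k_\nu}2^{-\varepsilon(k_\nu-k_1)/\nu}\prod_{i=1}^\nu c_{k_i}^{p/\nu}\le\sum_{k_1\le\dots\le k_\nu}2^{-\varepsilon(k_\nu-k_1)/\nu}\sum_{i=1}^\nu c_{k_i}^p\lesssim\sum_kc_k^p .
\]
This completes the proof of \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symbol}(b)]
Now $q_1=\infty$ and $\sigma_p=n/2$. For $\psi\in L^2$ we have, almost everywhere,
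\begin{equation}\label{adj}
|S_k^*\psi|\lesssim W_{R_k}\psi,\qquad|S_k^*\psi|\lesssim N_k^{-n/2}W_{r_k}(e^{-i\tau L}\psi).
\end{equation}
The first estimate follows from \eqref{local}, Lemma~\ref{W}(a),(b) and \eqref{piece}. The second follows from \eqref{improved} and Lemma~\ref{W}(a). Since $R_{k+1}/R_k\to2^{1/\gamma-1/m}\ne1$, we also have, for each $\varepsilon>0$,
\begin{equation}\label{lac}
\sup_{\ell>0}\sum_k\min(R_k/\ell,\ell/R_k)^\varepsilon<\infty .
\end{equation}
It suffices to prove a uniform weak type bound for the partial sums $T=\sum_{k\le K}S_k$. In the rest of the proof, $k\le K$.

Let $f\in L^1\cap L^2$ and $\lambda>\|f\|_1/\mu(X)$; for smaller $\lambda$ there is nothing to prove. The Calder\'on--Zygmund covering \cite[Chapter III]{CW} provides balls $B_i$ of radii $\ell_i$, with bounded overlap, and disjoint sets $E_i\subset B_i$, with the following properties. If $b_i=f\chi_{E_i}$ and $g=f-\sum_ib_i$, then
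\[
\|g\|_\infty\lesssim\lambda,\qquad\|b_i\|_1\lesssim\lambda\mu(B_i),\qquad\sum_i\mu(B_i)\lesssim\|f\|_1/\lambda .
\]
Write $Tf=Tg+h_1+h_2$, where
\[
h_1=\sum_i\sum_{k:\,R_k\ge\ell_i}S_kb_i,\qquad h_2=\sum_i\sum_{k:\,R_k<\ell_i}S_kb_i .
\]
Clearly $\|Tg\|_2^2\lesssim\lambda\|f\|_1$.

Let $\psi\in L^2$ and $\Psi=\M_2(e^{-i\tau L}\psi)$. By Lemma~\ref{W}(a),(b), on $B_i$ we have
\[
W_{r_k}(e^{-i\tau L}\psi)\lesssim(1+\ell_i/r_k)^{n/2}\inf_{B_i}\Psi .
\]
The second estimate in \eqref{adj} therefore gives
\[
|\langle S_kb_i,\psi\rangle|\lesssim\lambda\big(N_k^{-n/2}+(\ell_i/R_k)^{n/2}\big)\int_{B_i}\Psi\,d\mu .
\]
Sum in $k$ by \eqref{lac}, and then in $i$. Since $\M_2$ has weak type $(2,2)$, Kolmogorov's inequality yields
\[
|\langle h_1,\psi\rangle|\lesssim\lambda\int_{\bigcup B_i}\Psi\,d\mu\lesssim\lambda\,\mu\Big(\bigcup_iB_i\Big)^{1/2}\|\psi\|_2 .
\]
Thus $\|h_1\|_2^2\lesssim\lambda\|f\|_1$.

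If $|\psi|\le\chi_{X\setminus2B_i}$ and $R_k<\ell_i$, then $W_{R_k}\psi\lesssim(R_k/\ell_i)^{\kappa/2}$ on $B_i$. By the first estimate in \eqref{adj} and duality,
\[
\|S_kb_i\|_{L^1(X\setminus2B_i)}\lesssim(R_k/\ell_i)^{\kappa/2}\|b_i\|_1 .
\]
By \eqref{lac}, the $L^1$ norm of $h_2$ outside $\bigcup_i2B_i$ is $\lesssim\|f\|_1$. Chebyshev's inequality now gives $\mu\{|Tf|>\lambda\}\lesssim\|f\|_1/\lambda$.
\end{proof}

\section{Sharpness of the estimates}

In this section we prove Theorem~\ref{sharp}. We first construct a matrix on $\Z^n$ that spreads a point mass over about $N^n$ points in time $O(1/\omega(N))$. It will have a null vector with mass both at scale $1$ and at scale $N$, and a spectral gap of size $\omega(N)$. Constants here do not depend on the sizes of the cubes involved. Norms without a subscript are $\ell^2$ norms.

\begin{lem}\label{poinc}
Let $Q\subset\Z^n$ be a cube with $\ell\ge2$ points on each side. There are a finite set $Y$, a map $\pi:Y\to Q$ whose fibers have at most $n2^n$ elements, and a linear map $K:\ell^2(Q)\to\ell^2(Y)$, such that $K1=0$ and
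\[
|K(a,y)|\lesssim(1+|\pi(a)-y|)^{-n-\kappa},\qquad\|Kg\|\gtrsim\omega(\ell)\|g-g_Q\| .
\]
Here $g_Q$ is the mean of $g$ over $Q$.
\end{lem}

\begin{proof}
If $\kappa<1$, take $Y=Q$ and $Kg=\ell^{-\kappa}(g-g_Q)$.

Let $\kappa\ge1$ and $Q=\{0,\dots,\ell-1\}^n$. For $\xi\in[-\pi,\pi]^n\setminus\{0\}$ put
\[
b(\xi)=1\quad(\kappa>1),\qquad b(\xi)=1+\sum_{l\ge0}\chi(2^l\xi)\quad(\kappa=1).
\]
Here $\chi\ge0$ is smooth, is supported in the unit ball, and equals $1$ for $|\xi|\le1/2$. For $1\le\nu\le n$, let $k_\nu$ be the convolution kernel on $\Z^n$ with symbol $(e^{i\xi_\nu}-1)b(\xi)$. This symbol is continuous and vanishes at $0$.

Integration by parts shows that the kernel of $(e^{i\xi_\nu}-1)\chi(2^l\xi)$ is $O(2^{-l(n+1)}(1+2^{-l}|z|)^{-n-2})$. Summing in $l$ gives $|k_\nu(z)|\lesssim(1+|z|)^{-n-1}$ when $\kappa=1$. When $\kappa>1$, the kernel $k_\nu$ is finitely supported.

Let $P:\Z^n\to Q$ be the folding map. In each coordinate it is $2\ell$-periodic, and it sends $u$ and $2\ell-1-u$ to $u$ for $0\le u<\ell$. It is $1$-Lipschitz. Put $\mathbb T=(\Z/2\ell\Z)^n$ and $Y=\mathbb T\times\{1,\dots,n\}$, and define
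\[
\pi(z,\nu)=P(z),\qquad Kg(z,\nu)=\big(k_\nu*(g\circ P)\big)(z).
\]
Then $K1=0$. The set $P^{-1}(y)$ consists of $2^n$ cosets of $2\ell\Z^n$. All its points are at distance at least $|P(z)-y|$ from $z$, and $|P(z)-y|\lesssim\ell$. Summing $|k_\nu(z-z')|$ over $z'\in P^{-1}(y)$ gives the bound on the entries of $K$.

Every non-zero frequency $\xi$ of $\mathbb T$ satisfies $|\xi|\ge\pi/\ell$. If $\kappa=1$, then $b(\xi)\gtrsim\log(e+1/|\xi|)$. In both cases, therefore,
\[
\sum_\nu|e^{i\xi_\nu}-1|^2b(\xi)^2\approx|\xi|^2b(\xi)^2\gtrsim\omega(\ell)^2 .
\]
The lower bound for $\|Kg\|$ follows from Plancherel's theorem on $\mathbb T$.
\end{proof}

\begin{lem}\label{matrix}
For every integer $J\ge1$ there are a finite set $\mathcal I\subset\Z^n$ and a Hermitian matrix $A_J$ on $\mathcal I$ with the following properties.
\begin{itemize}
\item[(a)] $\|A_J\|_{2\to2}\le1/2$, and $|A_J^l(a,b)|\le2^{-l}(1+|a-b|)^{-n-\kappa}$ for all $l\ge1$.
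\item[(b)] There are a coordinate vector $e$, a normalized indicator function $e'$ of a set of at least $2^{Jn}$ points, and a time $|\tau|\le C/\omega(2^J)$, such that $|\langle e^{i\tau A_J}e,e'\rangle|\ge c$.
\end{itemize}
The constants $C,c>0$ depend only on $n$ and $\kappa$.
\end{lem}

\begin{proof}
For $0\le j\le J$ put
\[
Q_j=[2^j,2^{j+2})^n\cap\Z^n,\qquad\beta_j=2^{-\gamma\min(j,J-j)/2},\qquad\psi_j=2^{-jn/2}\beta_j .
\]
Only consecutive cubes meet, and $\#(Q_j\cap Q_{j+1})\approx2^{jn}$. On $\Omega=\bigcup_jQ_j$ define $\psi(y)=\psi_j$, where $j$ is the least index with $y\in Q_j$. Then $\psi\approx\psi_j$ on $Q_j$, and $\|\psi\|\approx1$.

Let $Y_j$ and $K_j$ be given by Lemma~\ref{poinc} for $Q_j$. Define
\[
D:\ell^2(\Omega)\to\bigoplus_j\ell^2(Y_j),\qquad(Df)_j=\psi_jK_j\big((f/\psi)|_{Q_j}\big).
\]
Then $D\psi=0$. We claim that
\begin{equation}\label{gap}
\|Df\|\gtrsim\omega(2^J)\operatorname{dist}(f,\mathbb C\psi).
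\end{equation}
Write $g=f/\psi$, let $g_j$ be the mean of $g$ over $Q_j$, and put $E_j=\|(Df)_j\|$. Lemma~\ref{poinc} gives
\[
\psi_j\|g-g_j\|_{\ell^2(Q_j)}\lesssim E_j/\omega(2^j).
\]
Comparing $g_j$ and $g_{j+1}$ on $Q_j\cap Q_{j+1}$, we get
\[
|g_j-g_{j+1}|\lesssim\frac{E_j+E_{j+1}}{\beta_j\,\omega(2^j)}\lesssim(1+J-j)2^{-\gamma(J-j)/2}\frac{\|Df\|}{\omega(2^J)}.
\]
Hence $|g_j-g_0|\lesssim\|Df\|/\omega(2^J)$ for all $j$. It follows that
\[
\|f-g_0\psi\|\lesssim\Big(\sum_j\psi_j^2\|g-g_j\|^2_{\ell^2(Q_j)}\Big)^{1/2}+\|\psi\|\max_j|g_j-g_0|\lesssim\frac{\|Df\|}{\omega(2^J)},
\]
which proves \eqref{gap}.

Let $\mathcal I$ be the disjoint union of $\Omega$ and the sets $Y_j$. Let $\pi:\mathcal I\to\Z^n$ be the identity on $\Omega$ and the map of Lemma~\ref{poinc} on each $Y_j$. Its fibers have at most $d_0=1+n2^{n+1}$ elements. Number the elements of each fiber by integers $0\le i(a)<d_0$. We identify $a\in\mathcal I$ with the point $(d_0\pi_1(a)+i(a),\pi_2(a),\dots,\pi_n(a))$ of $\Z^n$. This map is injective, and $1+|a-b|\approx1+|\pi(a)-\pi(b)|$. Put
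\[
A_J=c_0\begin{pmatrix}0&D^*\\ D&0\end{pmatrix}.
\]
Its entries are $O(c_0(1+|a-b|)^{-n-\kappa})$. The function $(1+|z|)^{-n-\kappa}$ is summable on $\Z^n$, and it dominates its convolution square up to a constant. So (a) holds for a small constant $c_0=c_0(n,\kappa)$.

Let $e$ be the point mass at $(1,\dots,1)\in\Omega$, and let $e'$ be the normalized indicator of $Q_J$. Then $\langle e,\psi\rangle=1$ and $\langle\psi,e'\rangle\approx1$. The average
\[
\frac1{2T}\int_{-T}^Te^{i\tau A_J}d\tau=\frac{\sin(TA_J)}{TA_J}
\]
is a function of $A_J^2=c_0^2(D^*D\oplus DD^*)$. By \eqref{gap}, its restriction to $\ell^2(\Omega)$ differs from the orthogonal projection onto $\mathbb C\psi$ by $O(1/(T\omega(2^J)))$ in operator norm. Take $T=C/\omega(2^J)$ with $C$ large. Then the average of $\langle e^{i\tau A_J}e,e'\rangle$ over $[-T,T]$ has modulus at least $c$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
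\emph{Step 1: the operator.} Let $\mathbb E_j$ be the conditional expectation onto the dyadic cubes of side $2^{-j}$. Put
\[
L_0=\sum_{j\in\Z}2^{jm}(\mathbb E_{j+1}-\mathbb E_j).
\]
Summation by parts gives
\[
e^{-tL_0}=\sum_j\big(e^{-t2^{(j-1)m}}-e^{-t2^{jm}}\big)\mathbb E_j .
\]
The kernel of $\mathbb E_j$ is at most $2^{jn}$, and it vanishes for $|x-y|>\sqrt n\,2^{-j}$. So the kernel of $e^{-tL_0}$ is $\lesssim\min(t^{-n/m},t|x-y|^{-n-m})$. As $\kappa\le m$, it satisfies \eqref{poisson}.

Let $h(x)=\operatorname{sgn}(\frac12-x_1)\chi_{[0,1)^n}(x)$. The Haar functions $h_{j,a}(x)=2^{jn/2}h(2^jx-a)$, $a\in\Z^n$, satisfy $L_0h_{j,a}=2^{jm}h_{j,a}$. Let $(j_\nu,J_\nu,\theta_\nu)$, $\nu\ge1$, enumerate all triples in $\Z\times\mathbb N\times(\mathbb Q\cap[-1,1])$. Translate the index set of $A_{J_\nu}$ to a set $\mathcal I_\nu\subset\Z^n$. We choose the translations inductively so that the bounded sets
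\[
X_\nu=\bigcup_{a\in\mathcal I_\nu}2^{-j_\nu}\big(a+[0,1)^n\big)
\]
are pairwise disjoint. Let $U_\nu:\ell^2(\mathcal I_\nu)\to L^2(\R^n)$ be the isometry that sends the point mass at $a$ to $h_{j_\nu,a}$. Define
\[
L=2^{j_\nu m}U_\nu(I+\theta_\nu A_{J_\nu})U_\nu^*\qquad\text{on the range of }U_\nu,
\]
and let $L=L_0$ on the orthogonal complement of all these ranges. The ranges are mutually orthogonal and lie in eigenspaces of $L_0$. Hence $L$ is self-adjoint, and $L\ge0$ by Lemma~\ref{matrix}(a).

\smallskip
\emph{Step 2: the heat kernel.} The kernel of $e^{-tL}-e^{-tL_0}$ vanishes outside the disjoint sets $X_\nu\times X_\nu$. Fix $\nu$, and put $r=2^{-j_\nu}$ and $u=tr^{-m}$. On $X_\nu\times X_\nu$ it is the kernel of $e^{-u}U_\nu(e^{-u\theta_\nu A_{J_\nu}}-I)U_\nu^*$. By the exponential series and Lemma~\ref{matrix}(a), it is
\[
\lesssim ue^{-u/2}\,r^\kappa(r+|x-y|)^{-n-\kappa}.
\]
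We must compare this with $t^{\kappa/m}(t^{1/m}+|x-y|)^{-n-\kappa}$, where $t^{1/m}=u^{1/m}r$. If $u\le1$, then $r\ge t^{1/m}$ and $ur^\kappa\le u^{\kappa/m}r^\kappa=t^{\kappa/m}$. If $u>1$, the factor $e^{-u/2}$ absorbs all powers of $u$. This proves \eqref{poisson}.

\smallskip
\emph{Step 3: the lower bound.} Let $\phi$ be real, smooth, supported in $[1/4,2]$ and equal to $1$ on $[1/2,3/2]$. We claim that
\begin{equation}\label{lowloc}
\|e^{itL}\phi(2^{-jm}L)\|_{p\to p}\gtrsim\rho(T)^{\sigma_p},\qquad T=2^{jm}|t|,\ j\in\Z .
\end{equation}
By duality we may take $p\le2$. For $T$ in a bounded range the claim holds because $2^{jm}$ is an eigenvalue of $L$, with a Haar eigenfunction.

For large $T$, choose $J\ge1$ with $2^J\approx\rho(T)$ and $C/\omega(2^J)\le T$, where $C$ is as in Lemma~\ref{matrix}(b). By that lemma and continuity, there is a rational $\theta\in[-1,1]$ with
\[
|\langle e^{it2^{jm}\theta A_J}e,e'\rangle|\ge c/2 .
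\]
Let $\nu$ correspond to $(j,J,\theta)$. The operator $\phi(2^{-jm}L)$ is the identity on the range of $U_\nu$. Therefore
\[
|\langle e^{itL}\phi(2^{-jm}L)U_\nu e,U_\nu e'\rangle|\ge c/2 .
\]
On the other hand,
\[
\|U_\nu e\|_p\|U_\nu e'\|_{p'}=\|e\|_{\ell^p}\|e'\|_{\ell^{p'}}\le2^{-J\sigma_p}.
\]
This proves \eqref{lowloc}.

Finally, let $F$ be as in the theorem and let $j\ge0$. The function $\phi(\lambda)/F(2^{jm}\lambda)$ has norm $\lesssim1/F(2^{jm})$ in $\Cl$. Since $L$ satisfies \eqref{OD} with $p_0=1$, estimate \eqref{multLp} gives
\[
\|e^{itL}\phi(2^{-jm}L)\|_{p\to p}\lesssim F(2^{jm})^{-1}\|F(L)e^{itL}\|_{p\to p}.
\]
Both $F$ and $\rho$ take comparable values at comparable arguments. So \eqref{lower} follows from \eqref{lowloc}.
\end{proof}

\section{An application to Riesz means}

\begin{proof}[Proof of Theorem~\ref{riesz}]
By rescaling we may take $t=1$. As in \cite{Sj}, we separate the contributions of the two ends of the interval of integration. Let $\chi$ be smooth on $[0,1]$, equal to $1$ near $0$ and equal to $0$ near $1$. Then $I_s(1)(L)=e^{-iL}G_1(L)+G_2(L)$, where
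\begin{align*}
G_1(\lambda)&=s\int_0^1\big(1-\chi(1-u)\big)u^{s-1}e^{iu\lambda}du,\\
G_2(\lambda)&=s\int_0^1\chi(u)(1-u)^{s-1}e^{-iu\lambda}du .
\end{align*}
Differentiate under the integral sign, split the integrals smoothly at $u\approx(1+\lambda)^{-1}$, and integrate by parts. This gives
\[
|G_1^{(l)}(\lambda)|\lesssim(1+\lambda)^{-s-l},\qquad|G_2^{(l)}(\lambda)|\lesssim(1+\lambda)^{-1-l}.
\]
Our assumption on $s$ implies $(1+\lambda)^{-s}\lesssim\rho(\lambda)^{-\sigma_p}$. Hence $e^{-iL}G_1(L)$ is bounded on $L^p$ by Theorem~\ref{symbol}(a). By \eqref{multLp} we have $\|(G_2\varphi_k)(L)\|_{p\to p}\lesssim2^{-k}$, so $G_2(L)$ is bounded on $L^p$ as well.
\end{proof}

\end{document}
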